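# The best thermoelectric heat engine at a given potential strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** A coherent channel converts heat into work by filtering particles according to their energy. The established limits on this process treat the transmission as freely adjustable, although it has to be produced by a potential. Here we optimize over the potential itself, ordered or disordered, at a given integrated square strength $\Lambda$. A sharp sum rule, valid for unequal mode thresholds and arbitrary mode mixing, identifies the attainable transmissions. It yields the exact maximum of the power at given efficiency, which lies strictly below Whitney's bound, and the exact maximum of the figure of merit, for which $\ln ZT$ grows as $\Lambda^{2/5}$. For one mode and a length $L$, the best channel misses Whitney's bound by an amount of order $1/(\Lambda L^3)$.

---

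The performance of a thermoelectric engine depends on how selectively it transmits particles of different energies [1]. Brantut *et al.* built such an engine from ultracold fermions and improved it by tuning the confinement and the disorder of the channel [2]. They inferred a figure of merit $ZT=2.4$ and found that the response saturates at strong disorder. Single-mode atomic channels with projected potentials have since become available [3]. On the theoretical side, an infinitely narrow filter reaches Carnot efficiency [4], and Whitney showed that a boxcar transmission gives the best efficiency at finite power [5]. The boxcar remains optimal in the presence of heat leaks [6,7], and particular barriers, superlattices and dot chains have been compared with it [5,8,9]. These studies either leave the potential unconstrained or fix its form in advance.

Here we find the best engine among all potentials of a given strength. The mechanism is that reflection has a price: reducing the transmission to $\mathcal T$ in some energy interval costs an amount proportional to $\ln(1/\mathcal T)$. We prove that neither mixing the transverse modes nor using resonances in closed modes can lower this price. A boxcar therefore has infinite cost, and the true optimum is a different filter, which we give in closed form. All results are analytical, and the proofs are in Materials and Methods.

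We consider noninteracting fermions of one spin state and set $\hbar=2m=k_B=1$. The channel has $N$ transverse modes and the Hamiltonian

$$
H=-\frac{d^2}{dy^2}+\mathrm{diag}(\varepsilon_1,\dots,\varepsilon_N)+V(y),\qquad 0=\varepsilon_1\le\dots\le\varepsilon_N . \tag{1}
$$

The matrix $V$ is real symmetric, smooth and compactly supported, and otherwise arbitrary. It is *within the budget* $\Lambda>0$ if $\int\mathrm{Tr}\,V^2dy\le\Lambda$. A potential of rms amplitude $\bar V$ acting equally on all modes over a length $L$ uses the budget $N\bar V^2L$.

Let $\mathcal T_n(E)$ be the total transmission probability of a particle incident in mode $n$ with wave number $k_n=\sqrt{E-\varepsilon_n}$. The transport function $\Phi$ is the sum of the $\mathcal T_n$ over the open modes. The reservoirs have Fermi functions $f_{h,c}$, with $T_h>T_c$ and $\Delta\mu=\mu_c-\mu_h>0$. The power and the heat current drawn from the hot side are

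$$
P=\frac{\Delta\mu}{2\pi}\int_0^\infty\Phi\,(f_h-f_c)\,dE,\qquad
J=\frac1{2\pi}\int_0^\infty\Phi\,(E-\mu_h)(f_h-f_c)\,dE . \tag{2}
$$

The efficiency $P/J$ is limited by $\eta_C=1-T_c/T_h$. The difference $f_h-f_c$ changes sign at $E_0=\mu_h+\Delta\mu/\eta_C$, and we assume $E_0>0$.

Our starting point is that every channel (1) obeys

$$
S[\mathcal T]\equiv\frac4\pi\sum_{n=1}^N\int_{\varepsilon_n}^\infty k_n\ln\frac1{\mathcal T_n(E)}\,dE\;\le\;\int\mathrm{Tr}\,V^2\,dy . \tag{3}
$$

There is no further constraint. Any measurable functions $0\le\mathcal T_n\le1$ with $S\le\Lambda$ are limits, in $L^1$ on bounded intervals, of the transmissions of diagonal potentials within the budget. Any optimization of conductance, thermopower and thermal conductance over potentials thus reduces to one over the convex set $S\le\Lambda$. This includes the finite-reservoir efficiency used in Ref. [2].

For $N=1$, Eq. (3) follows from the Zakharov–Faddeev trace formula [10]. For equal thresholds it follows from the matrix version of Laptev and Weidl [11]. Related formulas have been applied to the spectra of multichannel operators [12], to bandwidth limits for classical waves [13] and to single-channel conductance [14]. The step added here is the sharp inequality for unequal thresholds, where each mode is weighted by its own wave number and closed modes drop out.

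We now optimize the engine, at arbitrary temperature difference. Fix the reservoirs and a target $0<\eta<\eta_C$ that some channel within the budget exceeds at positive power. Let $P_\Lambda(\eta)$ be the supremum of the power over all channels within the budget that have efficiency at least $\eta$. Then $P_\Lambda(\eta)$ equals the power (2) of the unique optimal transmission

$$
\mathcal T_n(E)=
\begin{cases}
1, & w(E)\ge-\lambda k_n,\\[2pt]
\lambda k_n/|w(E)|, & w(E)<-\lambda k_n,
\end{cases}
\qquad w=(f_h-f_c)\Big(1-\frac{E}{E_1}\Big). \tag{4}
$$

The two numbers $\lambda>0$ and $E_1>\mu_h+\Delta\mu/\eta$ are fixed by $S=\Lambda$ and $P=\eta J$. If the choice $E_1=\infty$, $S=\Lambda$ already meets the target, it is the optimum. The best filter is fully open in a window and falls off hyperbolically beside it. It opens again at high energies, where particles are too rare to be worth stopping.

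We compare this with Whitney's bound $P_W(\eta)$ for the same reservoirs and modes. We take $\eta$ above the efficiency of a step at $E_0$, so that his boxcar $[E_0,E_W]$ has finite width. Then $P_\Lambda<P_W$ for every finite budget, and for large budgets

$$
P_W-P_\Lambda\asymp X^2e^{-X},\qquad X=\left(\frac{15\pi\Lambda}{16N\,T^{3/2}}\right)^{2/5}, \tag{5}
$$

with $T=T_h$. The symbol $\asymp$ means that the ratio of the two sides stays between positive constants. These depend only on the reservoirs, the thresholds and $\eta$.

We next turn to linear response at fixed $T$ and $\mu$. The figure of merit is $ZT=(\bar E-\mu)^2/\sigma^2$, where $\bar E$ and $\sigma^2$ are the mean and variance of the energy with weight $\Phi F$, and $F=-\partial f/\partial E$. Its supremum within the budget is finite. It is again given by a transmission of the form (4), now with $w=F\,(E-E_-)(E_+-E)$ for suitable $E_\pm$. For large budgets,

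$$
ZT_{\max}\asymp X^{-2}e^{2X/3}. \tag{6}
$$

The saturation seen with speckle disorder is therefore not a general limit on strong potentials. As an illustration, an rms amplitude of $1.1\,\mu$K over $30\,\mu$m, acting on $^6$Li at $350$ nK, corresponds to $X\approx23$. These are the scales of Ref. [2]. With this budget, one mode at $\mu=2T$ can exceed $ZT=5\times10^3$, although at small power and with the length left free.

Length is a second resource, because it limits how sharp the edges of the window can be. Take one mode and units with $T_h=1$. Let $P_{\Lambda,L}(\eta)$ be the best power when $V$ must also fit in an interval of length $L$. There is a constant $C_0$ such that, for large $L$ and uniformly in $C_0(\ln L)^{5/2}\le\Lambda\le L$,

$$
P_W-P_{\Lambda,L}\asymp\frac1{\Lambda L^3}=\frac1{\bar V^2L^4},\qquad \bar V^2\equiv\Lambda/L . \tag{7}
$$

No potential of bounded rms amplitude approaches Whitney's bound faster, and we construct one that reaches this rate. The lower limit on $\Lambda$ has the right order: by Eq. (5), a budget $o[(\ln L)^{5/2}]$ cannot give a deficit that falls as a power of $L$.

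Finally, a version of the sum rule holds without truncating the modes. Let $U(x,y,z)\ge0$ be any smooth bounded potential, compactly supported in $y$, added to a harmonic guide with transverse states $|n\rangle$ and $\varepsilon_1=0$. This describes constrictions and speckle made with blue-detuned light. For every $\tau>0$,

$$
\frac4\pi\sum_n\int_{\varepsilon_n}^\infty e^{-\tau E}\,k_n\ln\frac1{\mathcal T_n}\,dE\le\sum_ne^{-\tau\varepsilon_n}\int\langle n|U^2|n\rangle\,dy . \tag{8}
$$

Suppose that each integral on the right is at most $\Lambda_U$. For large $\Lambda_U$ it follows that $ZT\le\exp(C\Lambda_U^{2/5})$ and $P_W-P\ge\exp(-C\Lambda_U^{2/5})$, whatever the shape of $U$.

These results replace the boxcar limit by a stricter one that potentials of finite strength can approach. For one mode, or for identical parallel guides, ordinary scalar potentials of both signs suffice. With unequal thresholds our construction uses mode-selective potentials, and we do not claim that the consequences of Eq. (8) are sharp. Interactions and time-dependent driving lie outside the model. Since Eq. (3) makes no reference to the reservoirs, it applies equally to the design of Peltier coolers for quantum gases.

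## Materials and Methods

Below, $c$ and $C$ are positive constants, independent of $V$, $\Lambda$ and $L$, that may change from line to line.

### Proof of the sum rule

#### Minors of the Jost matrix

Let $V$ be supported in $[0,L]$. For $\mathrm{Im}\,z\ge0$ put $k_n=\sqrt{z-\varepsilon_n}$, taken in the closed first quadrant, and $K=\mathrm{diag}(k_n)$. Let $\Psi$ be the matrix solution of $H\Psi=z\Psi$ that equals $e^{iKy}$ for $y\ge L$. For $y\le0$,

$$
\Psi=e^{iKy}A+e^{-iKy}B,\qquad A=\tfrac12\left[\Psi(0)+(iK)^{-1}\Psi'(0)\right].
$$

Define $a_j=\det(A_{mn})_{m,n>j}$ for $0\le j<N$, and $a_N=1$.

The propagator from $y=L$ to $y=0$ is entire in $z$ and real for real $z$. Hence $A_{mn}$ involves only the square roots $k_m$ and $k_n$. It follows that $a_j$ is analytic in the upper half-plane, continues across the real axis between thresholds, and is meromorphic in $\sqrt{z-\varepsilon_n}$ at each threshold. Moreover, **$a_j$ is real for real $z<\varepsilon_{j+1}$**, because all the wave numbers it contains are then imaginary.

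The multichannel Jost–Pais formula [15] states that $a_0=\det(1+VR_0)$, where the free resolvent $R_0$ has kernel $\frac i2K^{-1}e^{iK|y-y'|}$. Since $H$ is self-adjoint, $a_0$ has no zeros with $\mathrm{Im}\,z>0$. The other minors may have such zeros.

At a real energy where $a_0\ne0$, the transmission matrix $t$ is the open-mode block of $K^{1/2}A^{-1}K^{-1/2}$. If mode $j$ is open, Jacobi's identity for complementary minors shows that the leading $j\times j$ minor of $t$ is $a_j/a_0$. Column $n$ of $t$ has squared norm $\mathcal T_n$, so Hadamard's inequality gives $|a_j/a_0|^2\le\mathcal T_1\cdots\mathcal T_j$.

Take any weights $\omega_1\ge\dots\ge\omega_N\ge\omega_{N+1}=0$ that vanish on closed modes. Summation by parts gives

$$
\sum_n\omega_n\ln\left|\frac{a_{n-1}}{a_n}\right|
=\sum_j(\omega_j-\omega_{j+1})\ln\left|\frac{a_0}{a_j}\right|
\ge\frac12\sum_n\omega_n\ln\frac1{\mathcal T_n}. \tag{S1}
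$$

#### High-energy behavior

Put $v_n=\int V_{nn}\,dy$ and $\Lambda_V=\int\mathrm{Tr}\,V^2dy$. As $|z|\to\infty$ in the closed upper half-plane, $k_m-k_n=O(|z|^{-1/2})$. The Volterra equation for $\Psi$ then gives $e^{-ik_1y}\Psi=1+O(|z|^{-1/2})$ on $[0,L]$. Inserting this in $A=1+\frac i2K^{-1}\int e^{-iKy}V\Psi\,dy$ yields

$$
\ln a_j=\sum_{n>j}\frac{iv_n}{2k_n}+O(|z|^{-1}). \tag{S2}
$$

In particular, each $a_j$ has finitely many zeros in the closed half-plane.

For $a_0$ we expand $\mathrm{Tr}\ln(1+VR_0)$ further. The second-order term is

$$
\sum_{m,n}\frac1{8k_mk_n}\iint V_{mn}(y)V_{mn}(y')\,e^{i(k_m+k_n)|y-y'|}\,dy\,dy'=\frac{i\Lambda_V}{8z^{3/2}}+O(|z|^{-2}),
$$

by integration by parts. The third-order term is $o(|z|^{-3/2})$ by the Riemann–Lebesgue lemma. The rest is $O(|z|^{-2})$, because $R_0$ restricted to $[0,L]$ has Hilbert–Schmidt norm $O(|z|^{-1/2})$.

Now form

$$
\Omega=\sum_nk_n\ln\frac{a_{n-1}}{a_n}=\sum_{j=0}^{N-1}h_j\ln a_j,\qquad h_0=k_1,\quad h_j=k_{j+1}-k_j\ \ (j\ge1).
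$$

For $j\ge1$, the error in (S2) is multiplied by $h_j=O(|z|^{-1/2})$. Therefore

$$
\Omega=\frac i2\sum_nv_n+\frac{i\Lambda_V}{8z}+o(|z|^{-1}). \tag{S3}
$$

#### Contour integration

Let $\Gamma_R$ be the upper semicircle from $R$ to $-R$, with $R$ large. We claim that for each $j$,

$$
I[h_j,a_j]\equiv\int_{-R}^R\mathrm{Re}\,h_j\,\ln|a_j|\,dE+\mathrm{Re}\int_{\Gamma_R}h_j\ln a_j\,dz\le0 . \tag{S4}
$$

The functions $h_j$ have the primitives

$$
g_0=\tfrac23z^{3/2},\qquad g_j=-\int_{\varepsilon_j}^{\varepsilon_{j+1}}\sqrt{z-s}\,ds\quad(j\ge1).
$$

Apply the residue theorem to $g_j\,d\ln a_j$ on the upper half-disc, indented above the real zeros and the thresholds, and take the real part.

On the real axis, $\mathrm{Im}\,g_j\,d\arg a_j$ vanishes between the indentations. Indeed, $g_j$ is real above $\varepsilon_{j+1}$ and $a_j$ is real below it. Indentations at or above $\varepsilon_{j+1}$ give purely imaginary contributions.

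Now integrate by parts. The boundary terms cancel across each indentation and at $z=R$. They vanish at $z=-R$, where $g_j$ is imaginary and $\ln a_j$ is real. The result is

$$
I[h_j,a_j]=2\pi\sum_{\mathrm{Im}\,z_l>0}\mathrm{Im}\,g_j(z_l)+\pi\sum_{z_l<\varepsilon_{j+1}}\mathrm{Im}\,g_j(z_l),
$$

where the $z_l$ are the zeros of $a_j$, counted with multiplicity. For $j\ge1$, $\mathrm{Im}\,g_j\le0$ throughout the closed half-plane. For $j=0$, only negative real zeros contribute, and there $\mathrm{Im}\,g_0=-\frac23|z_l|^{3/2}$. This proves (S4).

We sum over $j$ and let $R\to\infty$. By (S3), the arc terms tend to $-\pi\Lambda_V/8$, since the constant in (S3) has a purely imaginary integral. Applying (S1) with $\omega_n=\mathrm{Re}\,k_n$ gives Eq. (3). For $N=1$ and no bound states, equality holds [10].

### Construction of the potentials

It suffices to treat one mode, since a diagonal $V$ decouples the modes. We use the following case of the Faddeev–Marchenko theorem [16]. Let $r_+$ be a Schwartz function with $r_+(-k)=\overline{r_+(k)}$ and $\sup|r_+|<1$. Let $a$ be the outer function in the upper half-plane with $|a|^{-2}=1-|r_+|^2$ on the real axis and $a(\infty)=1$. Then there is a real, smooth, decaying potential without bound states whose transmission amplitude is $1/a$ and whose right and left reflection amplitudes are $r_+$ and $r_-=-\overline{r_+}\,\bar a/a$. This potential vanishes for $\pm y>L/2$ if $\int r_\pm e^{iks}dk=0$ for all $s>L$.

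Let $b$ be a real, even Schwartz function whose Fourier transform is supported in $[-L,L]$. Choose $|a|^2=1+b^2$ and $r_+=b/a$, so that $r_-=-b/a$. For $s>L$, the function $be^{iks}/a$ lies in the Hardy space $H^1$ and has zero integral. We obtain a smooth potential of length at most $L$ with

$$
\mathcal T=\frac1{1+b^2},\qquad\int V^2dy=S=\frac8\pi\int_0^\infty k^2\ln(1+b^2)\,dk . \tag{S5}
$$

Prescribing $b$ in order to control the support is an idea from nonlinear Fourier signal design [17].

Now take any $\mathcal T$ with $S\le\Lambda$. Mixing in a small amount of $\mathcal T\equiv1$ makes $S<\Lambda$, by convexity. Put $b=(1/\mathcal T-1)^{1/2}$, extended evenly in $k$. Truncating the height and the support of $b$ does not increase $S$, and it changes $\mathcal T$ arbitrarily little in $L^1$ on bounded intervals.

Finally, convolve $b$ with an even, band-limited Schwartz approximate identity. The convolutions $\tilde b$ converge to $b$ in $L^2((1+k^2)dk)$. Both $\ln(1+b^2)$ and $1/(1+b^2)$ change by at most $|b^2-\tilde b^2|$, so $S$ and $\mathcal T$ converge. With (S5), this proves the converse of Eq. (3). The currents and transport coefficients also converge, because their weights decay exponentially.

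### Optimal transmission

The set $\mathcal K=\{0\le\mathcal T_n\le1,\ S\le\Lambda\}$ is convex. By Fatou's lemma it is closed in $L^2$ with the thermal weight $e^{-E/2T}$. Being bounded, it is weakly compact, and the transport integrals are weakly continuous on it.

#### Power at given efficiency

Write $P=\int p\,\Phi\,dE$ and $Q\equiv P-\eta J=\int q\,\Phi\,dE$, with

$$
p=\frac{\Delta\mu}{2\pi}(f_h-f_c),\qquad q=\frac\eta{2\pi}(E_\eta-E)(f_h-f_c),\qquad E_\eta=\mu_h+\frac{\Delta\mu}\eta .
$$

By compactness, $P$ has a maximum on $\mathcal K\cap\{Q\ge0\}$. By assumption, some point of $\mathcal K$ has $Q>0$, and by mixing with $\mathcal T\equiv1$ we may take $S<\Lambda$ there. Mixing a little of this point into the maximizer makes both constraints strict. The preceding construction then shows that the maximum equals $P_\Lambda(\eta)$.

The same point satisfies Slater's condition. Hence there are multipliers $\nu,\lambda\ge0$, obeying complementary slackness, such that the maximizer also maximizes

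$$
\sum_n\int\left[(p+\nu q)\,\mathcal T_n+\lambda k_n\ln\mathcal T_n\right]dE .
$$

The function $p+\nu q$ is a positive multiple of the $w$ in Eq. (4), with $E_1=E_\eta+\Delta\mu/(\nu\eta)$. If $\lambda$ were zero, $\mathcal T_1$ would vanish on $(0,E_0)$ and $S$ would be infinite. So $\lambda>0$ and $S=\Lambda$.

The integrand is strictly concave in $\mathcal T_n$, and its pointwise maximum is Eq. (4) after rescaling $\lambda$. Conversely, the conditions stated below Eq. (4) are the Kuhn–Tucker conditions, which are sufficient for a convex problem.

Whitney's boxcar $\Phi_W$ transmits every open mode on $[E_0,E_W]$, where $E_W>E_\eta$ is fixed by $Q=0$. Choose $\nu_W>0$ such that $w_W=p+\nu_Wq$ vanishes at $E_W$. Then $w_W$ is positive exactly inside the window, and every channel satisfies

$$
P_W-P=\int|w_W|\,|\Phi-\Phi_W|\,dE+\nu_WQ . \tag{S6}
$$

Since the optimum (4) differs from the boxcar, $P_\Lambda<P_W$.

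#### Figure of merit

Let $\langle\cdot\rangle$ denote the average with weight $\Phi F$. Minimizing a quadratic in $1/(E_*-\mu)$ gives

$$
\frac1{1+ZT}=\inf_{E_*\ne\mu}\frac{\langle(E-E_*)^2\rangle}{(E_*-\mu)^2}, \tag{S7}
$$

and the infimum is attained when $ZT>0$.

On $\mathcal K$ we have $\Phi>0$ almost everywhere. Hence $ZT$ is weakly continuous and has a maximum $Z>0$. Take the $E_*$ belonging to a maximizer and set

$$
w=F\left[(E_*-\mu)^2-(1+Z)(E-E_*)^2\right].
$$

By (S7), $\int w\Phi\,dE\le0$ on $\mathcal K$, with equality at the maximizer. The maximizer therefore solves a linear problem on $\mathcal K$. The multiplier argument gives the form (4), with $\lambda>0$ because $w<0$ at high energy.

### Large budgets

We set $T=1$, so that $\Lambda=16NX^{5/2}/(15\pi)$.

#### Unavoidable leakage

Fix $s\in\{1,2\}$ and a constant $E_A>\varepsilon_N$. For large $X$, every element of $\mathcal K$ obeys

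$$
\int_{E_A}^\infty|E-E_*|^se^{-E}\,\Phi\,dE\ge cX^{s+1}e^{-X},\qquad\text{uniformly in real }E_* . \tag{S8}
$$

To prove this, give the pairs $(n,E)$ with $E_A\le E\le X$ the measure $k_n\,dE$. Its total mass is $\mathcal M=\frac23NX^{3/2}[1+O(1/X)]$. Let $\mathbb E$ denote the normalized average. By Jensen's inequality, the left side of (S8) is at least

$$
\mathcal M\,\exp\mathbb E\left[s\ln|E-E_*|-E-\ln k_n-\ln(1/\mathcal T_n)\right].
$$

The four averages are bounded as follows:

- $\mathbb E\ln|E-E_*|\ge\ln X-C$, because the probability density of $E$ is $O(1/X)$.
- $\mathbb E\,E=\frac35X+O(1)$.
- $\mathbb E\ln k_n\le\frac12\ln X$.
- $\mathbb E\ln(1/\mathcal T_n)\le\pi\Lambda/(4\mathcal M)=\frac25X+O(1)$.

Together they give (S8).

A matching trial transmission is $\mathcal T_n=\min\{1,[X/(1+E)]^se^{E-X}\}$ for $E<X-1$, and $\mathcal T_n=1$ above. It satisfies

$$
S\le\frac{4N}\pi\int_0^X\sqrt E\,(X-E)\,dE=\Lambda,\qquad\int(1+E)^se^{-E}\Phi\,dE\le CX^{s+1}e^{-X}. \tag{S9}
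$$

Raising it to $1$ on any window keeps it in $\mathcal K$.

#### Power deficit

At high energy, $|w_W|\ge c(E-E_W)e^{-E}$. Equations (S6) and (S8) with $s=1$ therefore give the lower bound in Eq. (5).

For the upper bound, open the $s=1$ trial transmission on $[E_0,E_W-\delta]$. Since $q(E_W)<0$, Eq. (S9) gives

$$
Q\ge c\delta-CX^2e^{-X},\qquad P\ge P_W-C\delta-CX^2e^{-X}.
$$

Taking $\delta$ to be a large multiple of $X^2e^{-X}$ completes the proof.

#### Growth of the figure of merit

Open the $s=2$ trial transmission on a window of width $\delta=Xe^{-X/3}$ around a fixed $E_*>\max(0,\mu)$. Then $G_0\equiv\int\Phi F\,dE\ge c\delta$ and $\int\Phi F(E-E_*)^2dE\le C\delta^3$. Equation (S7) gives $ZT\ge c\delta^{-2}$, which is the lower bound in Eq. (6).

For the upper bound we may assume $ZT\ge64$, so that $\sigma\le(\bar E+|\mu|)/8$. By Chebyshev's inequality, at least three quarters of the weight lies within $2\sigma$ of $\bar E$. Since $\Phi F\le Ne^{\mu-E}$, this gives $G_0\le C\sigma e^{-3\bar E/4}$. Equation (S8) with $s=2$ and $E_*=\bar E$ gives $G_0\sigma^2\ge cX^3e^{-X}$. Combining the two,

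$$
ZT\le C(\bar E-\mu)^2e^{-\bar E/2}\,X^{-2}e^{2X/3}.
$$

The prefactor is bounded for $\bar E\ge0$, which proves Eq. (6).

For the example in the main text, take $N=1$, $\mu=2$ and $X=23$. Let $\mathcal T=\min(1,e^{E-X})$, raised to $1$ on $|E-5|\le0.03$. Using $F\le e^{2-E}$, the energies outside the window contribute at most $2348\,e^{-21}<1.8\times10^{-6}$ to $\int\Phi F(E-5)^2dE$. The window alone gives $G_0>2.6\times10^{-3}$. Hence $\langle(E-5)^2\rangle<1.6\times10^{-3}$, and (S7) gives $ZT>5\times10^3$.

### Finite length

Here $N=1$ and $T_h=1$. The edges of the boxcar lie at $k_a=\sqrt{E_0}$ and $k_b=\sqrt{E_W}$. With a small fixed $\gamma>0$, define

$$
\ell=\sqrt{\Lambda L},\qquad\rho=\frac{\gamma\ell}L\le\gamma,\qquad\delta=\frac1{\rho L^2}.
$$

Then $\delta/\rho=(\gamma\ell)^{-2}\to0$ and $\delta^2\asymp1/(\Lambda L^3)$. We show that $\delta$ is the smallest possible edge width, up to a constant. An inverse-square limit on filtering was obtained by Yao for the noise of discrete chains [18].

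#### Lower bound on the deficit

As a function of $k$, the Jost function $a=a_0$ is analytic for $k\ne0$. Gronwall's inequality, applied to the Volterra equation, gives

$$
|a(k)|\le\exp\left(2L|\mathrm{Im}\,k|+\|V\|_1/|k|\right),\qquad\|V\|_1\le\ell .
$$

On the real axis, $1/\mathcal T=a(k)a(-k)$. This function is thus bounded by $e^{C\ell}$ on the disc $|k-k_b|\le4\rho$. Its Taylor polynomial $\Pi$ of some degree $d\le C\ell$ approximates it to within $1$ on $|k-k_b|\le2\rho$. Near $k_b$ we also have $|w_W|\ge c|k-k_b|$.

Suppose first that $\mathcal T<1/2$ on a subset of $[k_b-\rho,k_b]$ of measure at least $\delta$. Then (S6) with $Q\ge0$ gives $P_W-P\ge c\delta^2$.

Otherwise, $|\Pi|\le3$ on $[k_b-\rho,k_b+\delta]$ except on a fraction $\theta\le2\delta/\rho$ of this interval. The Remez inequality [19] states that a polynomial of degree $d$, bounded by $1$ outside a fraction $\theta\le1/2$ of an interval, is bounded by $e^{Cd\sqrt\theta}$ on the whole interval. Here $d\sqrt\theta\le C$. Hence $\mathcal T\ge c$ on $[k_b,k_b+\delta]$, and (S6) again gives $P_W-P\ge c\delta^2$.

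#### A channel that reaches this rate

Let $\varphi$ be a smooth even probability density, positive on $(-1,1)$ and zero elsewhere. We use a smooth variant of the Kaiser window [20],

$$
\psi_r(u)=\int\varphi(s)\cos\left(sL\sqrt{u^2-r^2}\right)ds .
$$

This function is entire of exponential type at most $L$ and is Schwartz on the real axis. By the Paley–Wiener theorem, its Fourier transform is supported in $[-L,L]$. It obeys

$$
\begin{aligned}
c\,e^{L\sqrt{r^2-u^2}/2}\le\psi_r(u)&\le e^{Lr} &&(|u|\le r),\\
|\psi_r(u)|&\le C\,[1+L^2(u^2-r^2)]^{-3} &&(|u|\ge r).
\end{aligned} \tag{S10}
$$

Put $\rho'=8\ln L/L$, $k_{\max}=3\sqrt{\ln L}$ and $\mathcal B=[0,k_a-\rho]\cup[k_b+\rho,k_{\max}]$. For large $L$ we have $\rho'\le\rho/4$. In (S5) we take $b(k)=b_+(k)+b_+(-k)$, with

$$
b_+(k)=\psi_\rho(k-k_a+\rho)+\psi_\rho(k-k_b-\rho)+L\int_{\mathcal B}\psi_{\rho'}(k-k')\,dk' .
$$

By (S10), each term is bounded below by $-C$. Let $x$ be the distance from $k\ge0$ to the nearer edge. There are three regions below $k_{\max}$.

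1. Inside the window, the edge terms are at most $C(1+x/\delta)^{-3}$ in modulus. The integral is at most $C[L(x+\rho)]^{-5}\le C(1+x/\delta)^{-2}$. The mirror terms obey the same bounds.
2. Outside the window with $x\le\rho$, the adjacent edge term gives $b\ge c\exp(\tfrac12\sqrt{x/\delta})-C$.
3. On $\mathcal B$, the part of the integral with $|k-k'|\le\rho'/2$ gives $b\ge cL^{2\sqrt3}-C\ge L^2$.

Altogether,

$$
|\mathcal T-\Phi_W|\le C(1+x/\delta)^{-4}+L^{-4}\qquad(0\le k\le k_{\max}).
$$

The thermal weight beyond $k_{\max}$ is $O(L^{-4})$, and $L^{-4}\le C\delta^2$. Since $w_W$ vanishes linearly at both edges,

$$
\int|w_W|\,|\mathcal T-\Phi_W|\,dE\le C\delta^2,\qquad|Q|\le C\delta . \tag{S11}
$$

To meet the efficiency target exactly, replace $k_b$ by $k_b+u$ in the construction. The boxcar value of $Q$ has nonzero derivative at $u=0$, while the correction to it stays $O(\delta)$ uniformly in small $u$. By continuity, $Q=0$ for some $|u|\le C\delta$. This shift preserves the first estimate in (S11), so (S6) gives $P_W-P\le C\delta^2$.

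It remains to check the budget. For $k\le k_{\max}+1$ we have $\ln(1+b^2)\le C\ln L$, plus at most $2\rho L$ on the two edge lobes, whose total width is $4\rho$. Beyond that, $|b|\le C(k-k_{\max})^{-5}$. By (S5),

$$
\int V^2dy\le C\gamma^2\Lambda+C(\ln L)^{5/2},
$$

where the first constant does not depend on $\gamma$. This is at most $\Lambda$ for small $\gamma$ and large $C_0$, which proves Eq. (7).

### Three-dimensional guide

First keep $N$ modes, with $V_{mn}=\langle m|U|n\rangle$. Then $V\ge0$ and $(V^2)_{nn}\le\langle n|U^2|n\rangle$. For $\zeta>0$, let $k_\zeta=\sqrt{z-\zeta}$ and let $M$ be the number of thresholds below $\zeta$. Replace $\Omega$ by

$$
\Omega_\zeta=\sum_{n\le M}(k_n-k_\zeta)\ln\frac{a_{n-1}}{a_n}
=(k_1-k_\zeta)\ln a_0+\sum_{j=1}^{M-1}h_j\ln a_j+(k_\zeta-k_M)\ln a_M .
$$

By (S2), $\Omega_\zeta=\frac i{4z}\sum_nv_n(\zeta-\varepsilon_n)_++O(|z|^{-3/2})$, where $(\cdot)_+$ is the positive part.

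The inequality (S4) applies to every term except the first. For the last term, its proof holds with $\zeta$ in place of $\varepsilon_{M+1}$. In the first term, $\ln a_0$ is analytic in the upper half-plane. Its boundary phase is $\pi\xi(E)$, where $\xi$ is the spectral shift function, and $\xi=0$ for $E<0$ because $V\ge0$. Cauchy's theorem gives

$$
I[k_1-k_\zeta,a_0]=-\pi\int_0^\zeta\sqrt{\zeta-E}\;\xi\,dE .
$$

Using (S1) with $\omega_n=\mathrm{Re}(k_n-k_\zeta)$ for $n\le M$, and zero otherwise, we obtain

$$
\frac12\sum_{n\le M}\int\mathrm{Re}(k_n-k_\zeta)\ln\frac1{\mathcal T_n}\,dE
\le\frac\pi4\sum_nv_n(\zeta-\varepsilon_n)_+-\pi\int_0^\zeta\sqrt{\zeta-E}\;\xi\,dE .
$$

Multiply by $\tau e^{-\tau\zeta}$ and integrate over $\zeta$. The integrand on the left is nonnegative, so we may keep only the range $\zeta>E$. On the right, use Krein's formula [21],

$$
D\equiv\mathrm{Tr}\left(e^{-\tau H}-e^{-\tau H_0}\right)=-\tau\int e^{-\tau E}\xi\,dE,
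$$

where $H_0=H-V$. This gives

$$
\frac12\sum_n\int e^{-\tau E}k_n\ln\frac1{\mathcal T_n}\,dE\le\frac\pi{4\tau}\sum_nv_ne^{-\tau\varepsilon_n}+\frac12\left(\frac\pi\tau\right)^{3/2}D . \tag{S12}
$$

Next apply the Golden–Thompson inequality $\mathrm{Tr}\,e^{-\tau H}\le\mathrm{Tr}\,e^{-\tau H_0}e^{-\tau V}$ [22] on a ring. Subtract $\mathrm{Tr}\,e^{-\tau H_0}$ and let the circumference grow. With $e^{-u}\le1-u+u^2/2$ for $u\ge0$, the result is

$$
D\le\frac1{\sqrt{4\pi\tau}}\sum_ne^{-\tau\varepsilon_n}\left[-\tau v_n+\frac{\tau^2}2\int(V^2)_{nn}\,dy\right].
$$

The terms in $v_n$ cancel in (S12), leaving Eq. (8) for $N$ modes.

As $N\to\infty$, the omitted modes change $\sqrt U\,R_0(E+i0)\sqrt U$ by at most $\|U\|_\infty/(\varepsilon_{N+1}-E)$ in norm. The scattering amplitudes therefore converge wherever the limiting Lippmann–Schwinger equation is invertible. By the analytic Fredholm theorem, this holds at almost every energy. Fatou's lemma then gives Eq. (8) for the full guide.

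To derive its consequences, set $T=1$, $Y=\Lambda_U^{2/5}$ and $\tau=1/Y$. A harmonic guide has of order $E^2$ open modes at high energy. Hence $\sum_ne^{-\tau\varepsilon_n}\le CY^2$, while the measure $k_n\,dE$ on open modes with $E_A\le E\le Y$ has mass of order $Y^{7/2}$. Equation (8) gives

$$
\mathbb E\ln(1/\mathcal T_n)\le C\Lambda_UY^{-3/2}=CY .
$$

The Jensen argument now yields (S8) with right side $e^{-CY}$. Equation (S6) gives the bound on the power deficit. The Chebyshev argument, with $\Phi\le C(1+E)^2$ in place of $\Phi\le N$, gives the bound on $ZT$.
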